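\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{int}}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of periodicity]{A short proof of periodicity for configuration spaces of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kupers and Miller on periodicity and stability for the homology of configuration spaces of closed manifolds. A single mapping cone computes both of the groups being compared, and the proof needs only excision, the five lemma and stability for open manifolds. In odd dimensions the same cone gives a natural split injective stabilization map with integer coefficients.
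\end{abstract}
\maketitle

\section{Introduction}
For a topological manifold $M$ without boundary, let $C_k(M)$ be the space of $k$-element subsets of $M$, topologized as a quotient of a subspace of $M^k$. If $M$ is connected and non-compact, a new particle can be fed in at an end. The resulting map $t\colon C_k(M)\to C_{k+1}(M)$ is a homology isomorphism in a range of degrees that grows with $k$ \cite{McD,Seg}.

A closed manifold has no end, and its configuration spaces need not be homologically stable: $H_1(C_k(S^2);\Z)$ is cyclic of order $2k-2$ for $k\geq 2$ \cite{FV}. Kupers and Miller showed that the following survives \cite[Theorem A]{KM16}. Our aim is to give an elementary proof, which also makes their finite type hypothesis unnecessary.

\begin{atheorem}\label{thmA}
Let $M$ be a connected manifold and let $m\geq 1$.
\begin{enumerate}[(i)]
\item If $\dim M$ is even and $d$ divides $2m$, then
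\[H_i(C_k(M);\Z/d)\cong H_i(C_{k+m}(M);\Z/d)\qquad\text{for } i\leq f(k,M,\Z/d).\]
\item If $\dim M$ is odd, then
\[H_i(C_k(M);\Z)\cong H_i(C_{k+1}(M);\Z)\qquad\text{for } i\leq f(k,M,\Z).\]
\end{enumerate}
The range is $f(k,M,R)=k$ if $2$ is invertible in $R$ and $\dim M\geq 3$, and $f(k,M,R)=k/2$ otherwise.
\end{atheorem}

Periodicity with longer periods was found earlier by Nagpal \cite{Nag} and by Cantero and Palmer \cite{CP}. We know of two previous approaches to Theorem \ref{thmA} itself.

\begin{itemize}
\item Kupers and Miller start from a long exact sequence of Randal-Williams \cite[\S 9]{RW}, which compares $M$ with $M$ minus a point. They use the Browder operation and Cohen's formulas \cite{CLM} to show that its connecting map commutes with $t^m$. This determines only the orders of the homology groups with finite coefficients. To recover the groups they decompose chain complexes over $\Z/p^r$, solve a linear system for the multiplicities, and, for part (ii), pass to a $p$-adic limit.

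\item Himes \cite{Him} recovers the periodicity from chain-level stabilization maps, which he builds in order to prove secondary stability. He uses excision for factorization homology to write the configuration space as a two-sided bar construction over the configuration space of $S^{n-1}\times\R$, where $n=\dim M$. He then constructs a module map on the factor coming from a disk.
\end{itemize}

Our proof uses no homology operations, counting or bar constructions. Up to homotopy, $C_k(M)$ is obtained from configurations outside a disk by letting one particle fill in a sphere around that disk. If $m$ extra particles are parked in the disk, each of them obstructs the filling by the class of the double cover $S^{n-1}\to\R P^{n-1}$. The total obstruction therefore vanishes if $n$ is odd or if $2m=0$ in the coefficients. In that case one mapping cone maps to the chains of both $C_k(M)$ and $C_{k+m}(M)$, and one application of the five lemma handles both maps.

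The puncture sequence and the orbiting particle come from \cite{RW}, the factor $2m$ from \cite{KM16}, and the idea of stabilizing on the chain level inside a disk from \cite{Him}. What we add is the direct comparison through one cone. Apart from textbook algebraic topology, the only result we quote in the proofs is stability for open manifolds, which is the source of $f$ here as it is in \cite{KM16}.

The second theorem of \cite{KM16} provides a natural split injective stabilization map in odd dimensions, with coefficients in $\Z[1/2]$. The cone gives this without inverting $2$. We have not seen the integral splitting elsewhere.

\begin{atheorem}\label{thmB}
Let $M$ be a connected manifold of odd dimension and let $R$ be a commutative ring. There is a split injection
\[\sigma\colon H_i(C_k(M);R)\to H_i(C_{k+1}(M);R),\]
natural for open embeddings, which is an isomorphism for $i\leq f(k,M,R)$.
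\end{atheorem}

As in \cite{KM16}, manifolds have positive dimension. In dimension one both theorems are immediate, because $C_k(\R)$ is contractible and multiplication $C_k(S^1)\to S^1$ is a homotopy equivalence for $k\geq1$. From now on $M$ is connected of dimension $n\geq 2$.

\section{Periodicity}
This section contains the whole proof of Theorem \ref{thmA}. Chains and homology have coefficients in a commutative ring $R$, and $S_*$ denotes normalized singular chains. By convention $C_0(X)$ is a point and $C_{-1}(X)$ is empty.

For disjoint subsets $X,Y\subset M$, union of configurations is a map $C_a(X)\times C_b(Y)\to C_{a+b}(X\cup Y)$. Together with the Eilenberg--Zilber shuffle map it gives a product $x\cdot y$ of chains. This product is associative and graded commutative, and $\partial(x\cdot y)=\partial x\cdot y+(-1)^{|x|}x\cdot\partial y$. We regard a configuration as a $0$-chain, and a chain in $X$ as a chain in $C_1(X)$.

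We use stability for open manifolds in the following form.

\begin{theorem}[{\cite[Proposition A.1]{Seg}, \cite[Theorem A]{RW}, \cite[Theorems 1.2 and 1.4]{KM15}}]\label{open}
Let $N$ be a connected non-compact manifold of dimension at least $2$. The map $t\colon C_k(N)\to C_{k+1}(N)$ that adds a particle at an end of $N$ is an isomorphism on $H_i(-;R)$ for $i\leq f(k,N,R)$.
\end{theorem}

The references treat $R=\Z$ and $R=\Z[1/2]$, and the universal coefficient theorem gives the other rings. We abbreviate $f(k,M,R)$ to $f(k)$.

Fix a chart $\R^n\subset M$. For $r\geq0$ let $D_r$ be the closed ball of radius $r$, and put $M_r=M\setminus D_r$. Thus $M_0=M\setminus\{0\}$. For $r<r'$ the inclusion $M_{r'}\subset M_r$ is isotopic to a radial homeomorphism. Under this identification, adding a particle whose norm lies in $(r,r')$ is the map $t$. So if $p$ consists of $j$ points with distinct norms in $(r,r')$, then
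\begin{equation}\label{add}
p\cdot{}\colon H_i(C_k(M_{r'}))\to H_i(C_{k+j}(M_r))\quad\text{is an isomorphism if $i\leq f(k)$ or $j=0$.}
\end{equation}

Orient $\R^n$. Let $e\in S_n(D_1)$ be a fundamental chain of $(D_1,\partial D_1)$ and let $s\in S_{n-1}(\partial D_3)$ be a fundamental cycle, both defined over $\Z$. All spheres are oriented as boundaries of balls. The first lemma is the excision computation behind the sequence of Randal-Williams \cite[\S 6]{RW}.

\begin{lemma}\label{puncture}
Multiplication by $e$ is an isomorphism $H_{i-n}(C_{k-1}(M_1))\to H_i(C_k(M),C_k(M_0))$.
\end{lemma}

\begin{proof}
For $0<r\leq 1$, let $U_r\subset C_k(M)$ consist of the configurations that either miss $0$ or meet $D_r$ only in $0$. It is the union of the open sets $C_k(M_0)$ and $\Int D_r\times C_{k-1}(M_r)$, which intersect in $(\Int D_r\setminus 0)\times C_{k-1}(M_r)$. By excision and the K\"unneth theorem, multiplication by the orientation class of $(D_r,D_r\setminus 0)$ is an isomorphism
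\[H_{i-n}(C_{k-1}(M_r))\to H_i(U_r,C_k(M_0)).\]
As $r$ decreases to $0$, the open sets $U_r$ increase and exhaust $C_k(M)$, while the inclusions between the spaces $C_{k-1}(M_r)$ are homotopy equivalences. Now pass to the colimit.
\end{proof}

The second lemma is the only place where the coefficients are restricted. Call an integer $j\geq0$ \emph{admissible} if $n$ is odd or $2j=0$ in $R$. Let $A$ be the annulus $D_3\setminus\Int D_1$.

\begin{lemma}\label{annulus}
If $j$ is admissible and $p\in C_j(\Int A)$, there is a chain $c\in S_n(C_{j+1}(A))$ with
\[\partial c=p\cdot s-p\cdot\partial e.\]
\end{lemma}

\begin{proof}
In $A\setminus p$, the cycle $s-\partial e$ is homologous to the sum of small spheres around the points of $p$. Hence the class of $p\cdot s-p\cdot\partial e$ is $\sum_{q\in p}(g_q)_*[S^{n-1}]$, where
\[g_q\colon S^{n-1}\to C_{j+1}(A),\qquad g_q(v)=p\cup\{q+\epsilon v\},\]
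and $\epsilon>0$ is small. The space of $j$-point configurations in $\Int A$ with one marked point is path connected, since $n\geq 2$. So the maps $g_q$ are homotopic to each other, and the $j$ summands are equal.

Sliding the particle at $q$ to $q-\epsilon v$ deforms $g_q$ to the map $v\mapsto(p\setminus q)\cup\{q+\epsilon v,q-\epsilon v\}$, which factors through $\R P^{n-1}$. The image of $[S^{n-1}]$ in $H_{n-1}(\R P^{n-1};\Z)$ is zero for $n$ odd, and is twice the fundamental class for $n$ even. The sum is therefore zero or divisible by $2j$.
\end{proof}

\begin{definition}
Let $K^k$ be the mapping cone of multiplication by $s$:
\[K^k_i=S_i(C_k(M_2))\oplus S_{i-n}(C_{k-1}(M_3)),\qquad \partial(x,y)=(\partial x+s\cdot y,\,(-1)^n\partial y).\]
For admissible $j$, choose a configuration $p$ of $j$ points with distinct norms in $(1,2)$. Take $c$ as in Lemma \ref{annulus} and put $b_j=p\cdot e+c\in S_n(C_{j+1}(D_3))$. Define
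\[\Phi_j\colon K^k\to S_*(C_{k+j}(M)),\qquad \Phi_j(x,y)=p\cdot x+b_j\cdot y.\]
\end{definition}

Since $\partial b_j=p\cdot s$, we have
\[\partial\Phi_j(x,y)=p\cdot\partial x+p\cdot s\cdot y+(-1)^nb_j\cdot\partial y=\Phi_j\partial(x,y),\]
so $\Phi_j$ is a chain map. The point is that its source does not depend on $j$.

\begin{proposition}\label{main}
For admissible $j$, the map $\Phi_j$ is an isomorphism on $H_i$ if $i\leq f(k)$ or $j=0$.
\end{proposition}

\begin{proof}
The chains $p\cdot x$ and $c\cdot y$ consist of configurations that miss $0$. So $\Phi_j$ is part of a map of short exact sequences of chain complexes
\[\xymatrix@C=1.3em{
0\ar[r]&S_*(C_k(M_2))\ar[r]\ar[d]_{x\,\mapsto\, p\cdot x}&K^k\ar[r]\ar[d]^{\Phi_j}&S_{*-n}(C_{k-1}(M_3))\ar[r]\ar[d]^{y\,\mapsto\, e\cdot(p\cdot y)}&0\\
0\ar[r]&S_*(C_{k+j}(M_0))\ar[r]&S_*(C_{k+j}(M))\ar[r]&S_*(C_{k+j}(M),C_{k+j}(M_0))\ar[r]&0.
}\]
If $j=0$, the outer maps are quasi-isomorphisms by \eqref{add} and Lemma \ref{puncture}, and hence so is $\Phi_0$.

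In general, the same two facts show that the left map is an isomorphism on $H_i$ for $i\leq f(k)$, and that the right map is one for $i\leq f(k-1)+n$. (When $k=0$, both groups on the right vanish in this range.) As $n\geq2$, we have $f(k-1)+n\geq f(k)+1$. So for $i\leq f(k)$ the left map is an isomorphism in degrees $i$ and $i-1$, and the right map in degrees $i+1$ and $i$. The five lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In part (i) take $R=\Z/d$. In part (ii) take $R=\Z$ and $m=1$. In both cases $0$ and $m$ are admissible, so for $i\leq f(k)$ Proposition \ref{main} gives isomorphisms
\[H_i(C_k(M))\xleftarrow{\ \Phi_0\ }H_i(K^k)\xrightarrow{\ \Phi_m\ }H_i(C_{k+m}(M)).\qedhere\]
\end{proof}

\begin{remark}
The obstruction in Lemma \ref{annulus} is a real one. If $k\geq 2$ and $k\equiv 1 \bmod d$, then $H_1(C_k(S^2);\Z/d)$ has order $d$, while $H_1(C_{k+m}(S^2);\Z/d)$ has order $\gcd(d,2m)$.
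\end{remark}

\section{Stabilization maps}
We turn to Theorem \ref{thmB}, so $n$ is odd and $1$ is admissible for every $R$. Define
\[\sigma=(\Phi_1)_*\circ(\Phi_0)_*^{-1}\colon H_*(C_k(M))\to H_*(C_{k+1}(M)).\]
By Proposition \ref{main} this is an isomorphism in degrees at most $f(k)$. It remains to show that it is natural and split injective.

It is convenient to allow more choices. Let $p$ be any point of $D_2$, and let $b_0\in S_n(D_3)$ and $b_1\in S_n(C_2(D_3))$ be any chains with $\partial b_0=s$ and $\partial b_1=p\cdot s$. As before, there are chain maps
\[\Phi_0(x,y)=x+b_0\cdot y,\qquad \Phi_1(x,y)=p\cdot x+b_1\cdot y.\]

\begin{lemma}\label{choices}
Up to chain homotopy, $\Phi_0$ and $\Phi_1$ are independent of $p$, $b_0$ and $b_1$. The map $\sigma$ is also independent of the chart and of $s$, and so commutes with open embeddings.
\end{lemma}

\begin{proof}
Given a second choice $(p',b_1')$, let $\gamma$ be a path in $D_2$ from $p$ to $p'$. Then $b_1'-b_1-\gamma\cdot s$ is an $n$-cycle in $C_2(D_3)\simeq\R P^{n-1}$, so it equals $\partial h$ for some $h$. The map $(x,y)\mapsto\gamma\cdot x+h\cdot y$ is a chain homotopy from $\Phi_1$ to $\Phi_1'$. Likewise, if $b_0'-b_0=\partial h$ in $D_3$, then $(x,y)\mapsto h\cdot y$ is a chain homotopy from $\Phi_0$ to $\Phi_0'$.

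Now use primes for the data of a second chart, and suppose first that $D_3'\subset D_2$. Negating $s'$, $b_0'$ and $b_1'$ does not change $\sigma'$, as one sees from the isomorphism $(x,y)\mapsto(x,-y)$ of cones. Both $s$ and $s'$ are boundaries of generators of $H_n(D_3,D_3\setminus D_2';\Z)\cong\Z$. We may therefore assume that $s-s'=\partial a$ with $a\in S_n(D_3\setminus D_2')$. Then $\psi(x,y)=(x+a\cdot y,y)$ is a chain map $K^k\to K'^k$. With the choices
\[p=p',\qquad b_0=b_0'+a,\qquad b_1=b_1'+p\cdot a,\]
we have $\Phi_0=\Phi_0'\psi$ and $\Phi_1=\Phi_1'\psi$. Hence $\sigma=\sigma'$. Since $M$ is connected, any two charts are joined by a finite sequence of charts in which consecutive ones are nested in this way.
\end{proof}

The splitting comes from transfer maps, by the method of Dold \cite[Lemma 2.2]{Dol} that is also used in \cite{McD,KM16}.

\begin{definition}
A singular simplex of $C_k(X)$ lifts to the ordered configuration space, so it consists of $k$ simplices of $X$. Let $\tau_j\colon S_*(C_k(X))\to S_*(C_{k-j}(X))$ send it to the sum of the $\binom kj$ simplices obtained by deleting $j$ of these.
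\end{definition}

The $\tau_j$ are chain maps, with $\tau_0=\mathrm{id}$ and $\tau_j=0$ for $j>k$. Each deleted particle of a product belongs to one of the two factors, so
\begin{equation}\label{cartan}
\tau_j(x\cdot y)=\sum_{u+v=j}\tau_ux\cdot\tau_vy.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Only the splitting is left. The normalized chains of the point $C_0(X)$ vanish in positive degrees, so $\tau_1s=0$. By \eqref{cartan}, the formula $\tau_j(x,y)=(\tau_jx,\tau_jy)$ then defines chain maps $K^k\to K^{k-j}$. Moreover $\partial\tau_1b_1=\tau_1(p\cdot s)=s$, so Lemma \ref{choices} allows us to take $b_0=\tau_1b_1$. We have $\tau_1b_0=0$ and $\tau_2b_1=0$, again for degree reasons. For $j\geq1$, equation \eqref{cartan} now gives
\[\tau_j\Phi_0=\Phi_0\tau_j,\qquad \tau_j\Phi_1=\Phi_1\tau_j+\Phi_0\tau_{j-1}.\]
Thus $\tau_j\sigma=\sigma\tau_j+\tau_{j-1}$ on homology. It follows that $\rho=\sum_{j=1}^{k+1}(-\sigma)^{j-1}\tau_j$ is a left inverse to $\sigma$, because on $H_*(C_k(M))$ the sum telescopes:
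\[\rho\sigma=\sum_{j=1}^{k+1}\bigl((-\sigma)^{j-1}\tau_{j-1}-(-\sigma)^j\tau_j\bigr)=\tau_0=\mathrm{id}.\qedhere\]
\end{proof}

\begin{remark}
For $R=\Z[1/2]$, our $\sigma$ is the map of \cite{KM16}. Theirs is $\iota_*^{-1}Q_*$, where $\iota$ includes $C_{k+1}(M)$ into the space of configurations with multiplicities at most $2$, and $Q$ adds a particle at $p$. The cycle $b_1-p\cdot b_0$ bounds a chain $h$ in the symmetric square of $D_3$, which is contractible. Then $(x,y)\mapsto h\cdot y$ is a chain homotopy from $Q\Phi_0$ to $\iota\Phi_1$, so $\iota_*\sigma=Q_*$.
\end{remark}

\end{document}
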